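\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={6.5in,8.4in}, top=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{The Caccetta--H\"aggkvist Conjecture beyond the square root range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Caccetta--H\"aggkvist Conjecture asserts that an $n$-vertex digraph with minimum out-degree $r$ has girth at most $\lceil n/r\rceil$. Since the work of Shen in 2000, it has been known to hold for $r\le\sqrt{n/2}$. We prove it for all large $n$ and all $r\le n^{3/5}/\log^6 n$. As an application, for $\ell\ge n^{2/5}\log^7 n$ we determine exactly how many vertices of a $2$-edge colored tournament can always be reached from a single vertex by monochromatic paths of length at most $\ell$. Yuster's lower bound for this problem assumes the conjecture.
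\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or parallel edges. All walks, paths and cycles are directed, and the {\em girth} of a digraph is the length of a shortest cycle. Sands, Sauer and Woodrow \cite{SSW} proved that in every $2$-edge colored tournament some vertex reaches all the others by monochromatic paths. These paths may have to be very long, and Yuster \cite{Yuster} asked how much can be reached by short ones. Let $\hat f(\ell,n)$ be the largest $m$ such that every $2$-edge colored $n$-vertex tournament has a vertex that reaches at least $m$ vertices, itself included, by monochromatic paths of length at most $\ell$. (The problem is phrased in \cite{Yuster} in terms of rooted trees; $\hat f$ is the quantity counted in the proofs there.) Yuster gave a construction and a lower bound that match asymptotically at $\ell n/(\ell+1)$. The lower bound, however, is conditional on the following conjecture from 1978, which we abbreviate CH.

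\begin{conjecture}[Caccetta and H\"aggkvist \cite{CH}]
Every digraph with $n$ vertices and minimum out-degree at least $r\ge1$ has girth at most $\lceil n/r\rceil$.
\end{conjecture}

Several approximate forms of CH are known; see the survey \cite{Sullivan}. Chv\'atal and Szemer\'edi \cite{CS} bounded the girth by $n/r+2500$, and the constant was lowered to $304$ by Nishimura \cite{Nishimura} and to $73$ by Shen \cite{Shen02}. Hladk\'y, Kr\'al' and Norin \cite{HKN} showed that minimum out-degree $0.3465n$ forces a cycle of length at most $3$. The recent proof of Seymour's Second Neighborhood Conjecture \cite{OpenAI} gives such a cycle when all in-degrees and out-degrees are at least $n/3$.

The exact statement is known for vertex-transitive digraphs \cite{Ham81}, for $r\le5$ \cite{CH,Ham87,HR}, and, by a theorem of Shen \cite{Shen00}, whenever $n\ge 2r^2-3r+1$. To our knowledge, this last range, essentially $r\le\sqrt{n/2}$, has not been extended. Our main result extends it by a power of $n$. Logarithms are natural throughout.

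\begin{theorem}\label{t:1}
There is a constant $k_0$ such that if $k\ge k_0$ and $1\le r\le k^{3/2}/\log^{15}k$, then every digraph with minimum out-degree at least $r$ and girth larger than $k$ has more than $kr$ vertices. Consequently, CH holds for all sufficiently large $n$ and all $r\le n^{3/5}/\log^6 n$.
\end{theorem}

The second assertion follows from the first with $k=\lceil n/r\rceil$. The bound is best possible, as shown by the Cayley digraph of $\mathbb Z_{kr+1}$ with generators $1,\ldots,r$. Returning to tournaments, we obtain an exact and unconditional formula. Shen's theorem yields it only for $\ell$ of order at least $\sqrt n$.

\begin{theorem}\label{t:2}
If $n$ is sufficiently large and $n^{2/5}\log^7n\le\ell<n$, then
$\hat f(\ell,n)=n-\lfloor \frac{n-1}{\ell+1}\rfloor$.
\end{theorem}

Here is the idea behind Theorem \ref{t:1}. Suppose that a layer of a breadth-first search has only $r-\delta$ vertices. Then the vertices found before this layer induce a digraph of minimum out-degree at least $\delta$. Since $\delta$ turns out to be much smaller than $k$, Shen's theorem applies, and every such digraph has more than $k\delta$ vertices. We choose $\delta$ extremally and find a set of more than $k\delta$ vertices that is disjoint from $k$ consecutive layers of average size at least $r-\delta$. This gives more than $kr$ vertices in all. We first carry out the count with an error of about $r/\sqrt k$. As this error is less than $k$, the approximate count forces long stretches in which almost every layer has exactly $r-\delta$ vertices, and that allows a second count with no error. The attention to sets with a small boundary comes from Hamidoune's method \cite{Ham81}, and Lemma \ref{l:reroute} is a variant of the rerouting argument of Chv\'atal and Szemer\'edi \cite{CS}.

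We do not prove CH in full. In particular, our method says nothing when $n/r$ is bounded, so Yuster's result for fixed $\ell$ remains conditional. The following special case of CH seems to be the natural next goal.

\begin{conjecture}
Theorem \ref{t:1} holds without any upper bound on $r$.
\end{conjecture}

Sections \ref{s:balls} and \ref{s:layers} develop the tools. Theorem \ref{t:1} is proved in Section \ref{s:count}, and Theorem \ref{t:2} in Section \ref{s:tour}.

\section{Balls and boundaries}\label{s:balls}

We use three known results.

\begin{lemma}\label{l:known}
Let $H$ be a digraph with $N$ vertices, minimum out-degree at least $d\ge1$, and girth larger than $g$. Then\\
(i) $N\ge(g-73)d$ {\rm\cite{Shen02}};\\
(ii) if $g\ge2d$, then $N>gd$ {\rm\cite{Shen00}};\\
(iii) $g<2\sum_{v\in V(H)}1/(d^+(v)+1)$ {\rm\cite[Theorem 2.2]{ABCGZ}}.
\end{lemma}

To get (ii) from the range $n\ge2d^2-3d+1$, note that if $N\le gd$ we may add sources of out-degree $d$ until there are exactly $gd$ vertices.

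\begin{lemma}\label{l:reroute}
Let $H$ have girth larger than $k$ and minimum out-degree at least $d\ge1$. Let $Z$ be a set of $q\ge1$ vertices, and let $a\ge1$. Then at least $(k-(a+1)q-73)d$ vertices of $H$ have no path of length at most $a$ to $Z$.
\end{lemma}
\begin{proof}
Let $U$ be the set of these vertices, and assume that $(a+1)q<k-73$. A {\em link} is a walk of length between $1$ and $a+1$ that ends in $Z$. Every vertex with an out-neighbor outside $U$ starts a link. No closed walk is a concatenation of links, since a shortest one would use at most $q$ links. Hence, from each such vertex, a concatenation of links leads to some $z^*\in Z$ whose out-neighbors all lie in $U$. In particular, $U\ne\emptyset$.

Define a digraph $H'$ on $U$ as follows. A vertex keeps its out-neighborhood if this is contained in $U$, and otherwise it receives that of a corresponding $z^*$. A cycle or loop of length $p$ in $H'$ yields a closed walk in $H$ made of $p$ edges and some links. Whenever two links end at the same vertex, pass to the closed subwalk between these ends. We arrive at a closed walk with at most $p$ edges and at most $q$ links, so $p>k-(a+1)q$. Now apply Lemma \ref{l:known}(i) to $H'$.
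\end{proof}

By Lemma \ref{l:known}(ii), Theorem \ref{t:1} holds when $r\le k/2$. From here to the end of Section \ref{s:count}, we assume that $k$ is large, that $k/2<r\le k^{3/2}/\log^{15}k$, and that $D$ is a digraph with $n\le kr$ vertices and girth larger than $k$. After deleting edges, we may assume that every out-degree is exactly $r$. Asymptotic notation refers to $k\to\infty$, and implied constants are absolute. Set
\begin{gather*}
s=\lceil\sqrt k\,\rceil,\qquad h=6\lceil s\log^5k\rceil,\qquad b=\lfloor k/\log^2k\rfloor,\qquad \Lambda=\lfloor10^{-6}k\rfloor,\\
\nu=500r/k,\qquad w=20h\nu.
\end{gather*}
We shall use the relations
$$
h\le w,\qquad \nu=o(r/s),\qquad r/s=o(w),\qquad w=o(r),\qquad w=O(k/\log^{10}k).
$$
The last one is where the upper bound on $r$ enters.

A vertex {\em reaches} another {\em within $t$ steps} if there is a path of length at most $t$ from the first to the second. For a set $A$, let $F^t(A)$ be the set of vertices reached from $A$ within $t$ steps, and let $F^{-t}(A)$ be the set of those that reach $A$ within $t$ steps. Put $\partial A=F^1(A)\setminus A$, and let $d_A(u)$ be the number of out-neighbors of $u$ in $A$. We say that $A$ {\em misses} the vertices of $B\setminus A$. A vertex $v$ is {\em typical} if $|F^{5\Lambda}(v)|\le(5\Lambda+s)r$.

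\begin{lemma}\label{l:balls}
(i) $|F^{-a}(v)|\le(a+74)r$ for every vertex $v$ and every $a\ge1$.\\
(ii) If $0<|T|\le kr/10$, then $|\partial T|\ge r-\nu$.\\
(iii) At most $75n/s\le75sr$ vertices are not typical. If $v$ is typical and $t\le5\Lambda$, then $|F^t(v)|\le(t+s+1)r$.
\end{lemma}
\begin{proof}
Item (i) is Lemma \ref{l:reroute} with $Z=\{v\}$. For (ii), suppose that $|\partial T|=r-d$ with $d\ge1$, so that $d_T(u)\ge d$ for all $u\in T$. By (i), at most $75r^2$ edges enter $\partial T$. Hence at most $150r$ vertices $u\in T$ have $d_T(u)<r/2$. Lemma \ref{l:known}(iii) gives $k<2(150r/d+2|T|/r)\le300r/d+0.4k$, and so $d<\nu$. It follows that for every nonempty $A$,
\begin{equation}\label{e:grow}
|F^t(A)|\ge\min\{kr/10,\ |A|+t(r-\nu)\}.
\end{equation}
Observe that $7\Lambda\nu<r$. Thus $|F^{5\Lambda}(v)|\ge(5\Lambda-1)r$ for every $v$. By (i), the average of $|F^{5\Lambda}(v)|$ is at most $(5\Lambda+74)r$, which gives the first part of (iii). The second part follows by applying \eqref{e:grow} to $F^t(v)$.
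\end{proof}

\begin{lemma}\label{l:low}
Let $H$ be a digraph with at most $3r$ vertices, girth larger than $k$, and minimum out-degree at least $d$, where $1\le d\le2\nu$. Then at least $kd-w$ vertices of $H$ have out-degree at most $w$.
\end{lemma}
\begin{proof}
Choose $q=\lceil3r\log k/w\rceil=O(s)$ vertices independently at random, and let $Z$ be the set of chosen vertices. A vertex of out-degree larger than $w$ has no out-neighbor in $Z$ with probability at most $1/k$. Fix a choice for which there are at most $3r/k$ such vertices. By Lemma \ref{l:reroute} with $a=1$, at least $(k-2q-73)d=kd-O(s\nu)$ vertices have no out-neighbor in $Z$. The claim follows, as $s\nu=o(w)$.
\end{proof}

Call a set {\em small} if it has at most $10^{-4}kr$ vertices. A vertex $x\notin T$ {\em returns to} $T$ if it reaches $T$ within $k/10$ steps.

\begin{lemma}\label{l:basic}
Let $T$ be small. In (a) and (b), let $y\in T$, $t\ge1$ and $|F^t(y)\cap T|\le N$.\\
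(a) If $|\partial T|\le r+\sigma$, then $F^t(y)$ misses at most $\sigma+\nu+N/t$ vertices of $\partial T$.\\
(b) If $X\subseteq\partial T$, $|\partial T\setminus X|\le\beta$ and $t(r-\nu-\beta)\ge N$, then $F^t(y)$ meets $X$.\\
(c) Let $B$ be a set of vertices that return to $T$. If every vertex of $T$ reaches all but at most $m$ vertices of $B$ within $k/3$ steps, then $|B|\le2m$.\\
(d) Let $W\subseteq\partial T$, and suppose that fewer than $\min\{|W|,k/20\}$ vertices of $W$ return to $T$. Then some nonempty $H\subseteq W$ sends no edge to $(T\cup W)\setminus H$.
\end{lemma}
\begin{proof}
Let $Y_i$ be the set of vertices reached from $y$ within $i$ steps in $D[T]$. For $i<t$ we have $\partial Y_i\subseteq(Y_{i+1}\setminus Y_i)\cup(\partial T\cap F^t(y))$. Summing Lemma \ref{l:balls}(ii) over $i<t$ gives
$$N>t\big(r-\nu-|\partial T\cap F^t(y)|\big),$$
which implies (a) and (b).

In (c), each $x\in B$ has walks of positive length at most $k/2$ to at least $|B|-m$ vertices of $B$. By the girth, no vertex has such a walk to itself, and no two have such walks to each other. So, if $B\neq\emptyset$, then $|B|-m\le(|B|-1)/2$.

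In (d), let $H$ consist of the vertices of $W$ having no path to $T$ in $D[T\cup W]$. A shortest path from $W\setminus H$ to $T$ in this digraph, from any given starting vertex, has length at most $k/10$. Otherwise it would contain more than $k/20$ vertices of $W$ that return to $T$. Hence every vertex of $W\setminus H$ returns to $T$, and $H\ne\emptyset$.
\end{proof}

\section{The layers of a breadth-first search}\label{s:layers}

Given a nonempty set $X$, put $T_j=F^{j-1}(X)$ for $j\ge1$ and $T_j=\emptyset$ for $j\le0$. The {\em layers} of $X$ are the sets $L_j=T_j\setminus T_{j-1}$. A vertex of $L_j$ is {\em improper} if it returns to $T_{j-1}$, and {\em proper} otherwise. In this section we show that if the layers have size close to $r$, then almost all of their vertices are proper and reach almost all of the later layers without delay.

\begin{lemma}\label{l:return}
Suppose that $T_j$ is small and $|L_j|\le1.01r$.\\
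(i) At most $0.03r$ vertices of $L_j$ are improper.\\
(ii) Suppose also that $|L_{j-1}|\le1.01r$. Let $T$ be a nonempty set with $T_{j-1}\subseteq T\subseteq T_j$ and $|\partial T|\le r+\sigma$, where $\sigma\ge0$. Then every vertex of $T$ reaches all but $\sigma+O(\nu)$ vertices of $\partial T$ within $k/4$ steps, and at most $2\sigma+O(\nu)$ vertices of $\partial T$ return to $T$.
\end{lemma}
\begin{proof}
By Lemma \ref{l:basic}(a), each vertex of $T_{j-1}$ reaches all but $0.015r$ vertices of $L_j$ within $k/20$ steps. So (i) follows from Lemma \ref{l:basic}(c).

For (ii), we claim that every $y\in T$ reaches, within $0.11k$ steps, some $y'\in T\setminus T_{j-2}$ that does not return to $T_{j-2}$. If $y$ is not such a vertex itself, then it reaches $T_{j-2}$ within $k/10$ steps. From there, by (i) and Lemma \ref{l:basic}(b), it reaches a proper vertex of $L_{j-1}$ within $k/100$ steps. This proves the claim. Now apply Lemma \ref{l:basic}(a) to $y'$ with $t=\lfloor k/10\rfloor$ and $N=2.02r$. The last assertion follows from Lemma \ref{l:basic}(c).
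\end{proof}

In particular, if $T_j$ is small and $L_{j-2},L_{j-1},L_j$ all have size at most $1.01r$, then
\begin{equation}\label{e:improper}
L_j\text{ has at most }2(|L_j|-r)^++O(\nu)\text{ improper vertices.}
\end{equation}

\begin{lemma}\label{l:robust}
There is a constant $C_0$ with the following property. Let $t>200s$ and $p=t-150s$. Suppose that $T_{t+1}$ is small, that $|T_t\setminus T_p|\le300sr$, and that $L_{p+1},L_{t-3},\ldots,L_{t+1}$ have size at most $r+\sigma$, where $\sigma\ge0$. Let $m$ be an integer with $C_0(\sigma+r/s)\le m\le r/100$. Call a vertex of $L_{t+1}$ {\em robust} if it has more than $m$ in-neighbors in $L_t$. Then\\
(i) all but at most $11m$ vertices of $L_{t+1}$ are robust and proper;\\
(ii) every vertex of $T_{t-2}$ reaches every robust vertex within $|T_t|/(r-2m)+s+2$ steps;\\
(iii) some typical vertex reaches every robust vertex within $O(s)$ steps.
\end{lemma}
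\begin{proof}
By \eqref{e:improper}, each of $L_{t-1},L_t,L_{t+1}$ has at most $m$ improper vertices. Let $H$ be the set of proper vertices of $L_t$, and select the $2m$ vertices of $H$ with the smallest values of $d_H$. By Lemma \ref{l:known}(i), the rest of $H$ induces a digraph having a vertex of out-degree at most $\nu$. So each selected vertex $u$ has $d_H(u)\le2m+\nu$, and hence $d_{T_t}(u)\le4m$. Its out-neighborhood therefore misses at most $5m$ vertices of $L_{t+1}$. A vertex that is not robust is missed in this way at least $m$ times. There are thus at most $10m$ such vertices, proving (i).

By Lemma \ref{l:basic}(a), a proper vertex of $L_{t-1}$ reaches all but at most $\sigma+\nu+2r/s\le m$ vertices of $L_t$ within $s$ steps. Hence it reaches every robust vertex within $s+1$ steps. Item (ii) now follows from Lemma \ref{l:basic}(b), applied to $T_{t-2}$.

For (iii), take a proper $x\in L_{p+1}$, which exists by Lemma \ref{l:return}(i). As $|F^{100s}(x)|>75sr$, this set contains a typical vertex $v$. We have $v\in T_{t-2}$ and $F^{400s}(v)\cap T_p=\emptyset$. By Lemma \ref{l:basic}(b) with $N=300sr$, the vertex $v$ reaches a proper vertex of $L_{t-1}$ within $400s$ steps.
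\end{proof}

We now define the central parameter. An index $j\ge1$ is {\em calm} (for $X$) if
$$
|T_j|\le10^{-5}kr\qquad\text{and}\qquad\sum_{i=j-2}^{j+h}(|L_i|-r)^+\le w.
$$
Let $\delta$ be the largest among $0$ and the numbers $r-|L_{j+1}|$, taken over all nonempty $X$ and all calm $j$. Then $\delta$ is an integer, and $\delta\le\nu$. Put $c=r-\delta$, and for a given $X$ write
$$
e_i=(|L_i|-c)^+,\qquad E(u)=e_2+\cdots+e_{u+1},\qquad g(u)=|F^u(X)|-|X|-uc.
$$
Let $M=\lceil3\log k\rceil$. For $|i|\le M$, let $\lambda_i$ be proportional to $2^{-|i|}$, with $\sum_i\lambda_i=1$. The next lemma says that balls grow at rate at least $c$, apart from an effect of their last few layers, and that averaging over the radius removes this effect.

\begin{lemma}\label{l:rate}
Let $0<|X|\le r$. In (i) and (ii), suppose that $|F^u(X)|\le10^{-5}kr$.\\
(i) $g(u)\ge0.8E(u)-w/20$.\\
(ii) If $E(u+h)-E(u)\le w/2$, then $g(u)\ge0.8E(u)$.\\
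(iii) If $\Lambda\le u\le6\Lambda$, then $\sum_i\lambda_ig(u+ih)\ge-1/4$.
\end{lemma}
\begin{proof}
If $j\le u$ is calm, then $|L_{j+1}|=c+e_{j+1}$. Otherwise $|L_{j+1}|\ge c+e_{j+1}-\nu$. So $g(u)\ge E(u)-\nu J$, where $J$ is the number of indices $j\le u$ that are not calm. Each such $j$ has $\sum_{i=j-2}^{j+h}(|L_i|-r)^+>w$. The terms with $i\le1$ vanish, the others are at most $e_i$, and each $i$ occurs for at most $h+3$ indices $j$. Treating the last $h$ indices separately, we get $J\le(h+3)E(u)/w+h$. Under the hypothesis of (ii), we get $J\le2(h+3)E(u)/w$. Since $w=20h\nu$, both (i) and (ii) follow.

For (iii), first note that if $u'\le7\Lambda$ and $|F^{u'}(X)|>10^{-5}kr$, then $g(u')\ge w$. Together with (i) and (ii), this shows that a negative term $g(u+ih)$ is at least $-w/20$ and is followed by a term $g(u+(i+1)h)\ge0.35w$. As $\lambda_{i+1}\ge\lambda_i/2$ for $i<M$, the sum is at least $-\lambda_Mw/20\ge-1/4$.
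\end{proof}

Call the run of layers $L_{p-2},\ldots,L_q$ {\em flat} if $1\le p\le q\le p+3b$, the set $T_q$ is small, and $\sum_{i=p-2}^qe_i\le2w$. If $j$ is calm, then $L_{j-2},\ldots,L_{j+h}$ is flat.

\begin{lemma}\label{l:flat}
Let $L_{p-2},\ldots,L_q$ be flat, and let $\max\{p,2\}\le i\le j\le q$.\\
(i) Any $2h$ consecutive layers among $L_p,\ldots,L_q$ contain $O(w)$ improper vertices. All of these layers together contain $o(r)$ improper vertices.\\
(ii) If $A\subseteq L_i$ misses at most $x$ vertices of $L_i$, then $F^{j-i}(A)$ misses at most $x+O(w)$ vertices of $L_j$. If $A$ contains a proper vertex, the same bound holds for all of $T_j\setminus T_{i-1}$.\\
(iii) If $y\in L_i$ is proper and $j\ge i+h/3+1$, then $F^{j-i+1}(y)$ misses $O(w)$ vertices of $L_j$.\\
(iv) Let $p\le t\le q-w\log k-2$, and let $X'$ be the set of proper vertices of $L_{t+1}$. Then every vertex of $L_{t+1}\setminus X'$ reaches $T_t$ within $w\log k$ steps, and $F^{4\Lambda}(X')\cap T_{t+1}=X'$.
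\end{lemma}
\begin{proof}
Item (i) follows from \eqref{e:improper}, as $h\nu\le w$ and $b\nu=o(r)$.

(ii) If $A$ has no proper vertex, then $x\ge r-O(w)$ and the claim is trivial. Otherwise, choose a nonempty set $A'$ of at most $r$ proper vertices of $A$ with $|A'|\ge|L_i|-x-O(w)$. The set $F^{j-i}(A')$ is contained in $T_j\setminus T_{i-1}$. By Lemma \ref{l:rate}(i) it has at least $|A'|+(j-i)c-w$ vertices, whereas $|T_j\setminus T_{i-1}|\le|L_i|+(j-i)c+2w$.

(iii) Put $A_t=F^t(y)$ and $U_t=A_t\cup T_{i+t-1}$. Then $U_{t+1}=F^1(U_t)$ and $U_t\subseteq T_{i+t}$. Therefore
$$\sum_{t=1}^{h/3}|\partial U_t|\le|T_{i+h/3+1}\setminus T_i|\le(h/3+1)r+2w,$$
and we may fix $1\le t\le h/3$ with $|\partial U_t|\le r+O(w)$. Let $J=A_t\cap L_{i+t}$.

Suppose first that $J$ has no proper vertex, so that $|J|=O(w)$. We have $|A_t|\ge tr-w$ by \eqref{e:grow}. As $y$ is proper, $A_t\setminus J$ lies in $T_{i+t-1}\setminus T_{i-1}$, a set of size at most $tr+2w$. Hence $A_t$ misses $O(w)$ vertices of $L_{i+t-1}$.

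Otherwise, by Lemma \ref{l:known}(i), some proper $v\in J$ has at most $\nu$ out-neighbors among the proper vertices of $J$. Then $d_{U_t}(v)=O(w)$, so the out-neighborhood of $v$ misses $O(w)$ vertices of $\partial U_t$. Since $L_{i+t}\subseteq J\cup\partial U_t$, the set $A_{t+1}$ misses $O(w)$ vertices of $L_{i+t}$. In both cases we finish by (ii).

(iv) Let $u=\lfloor w\log k\rfloor$. By Lemma \ref{l:return}(ii) and item (ii), every vertex of $T_t$ reaches all but $O(w)$ vertices of $T_{t+u+1}\setminus T_t$ within $k/3$ steps. By Lemma \ref{l:basic}(c), only $O(w)$ vertices of this set return to $T_t$. Suppose that a shortest path from an improper $x\in L_{t+1}$ to $T_t$ had length more than $u$. Its first $u$ vertices would all be among these $O(w)$ vertices, which is impossible. Finally, a vertex of $F^{4\Lambda}(X')$ cannot reach $T_t$ within $k/10-4\Lambda$ steps, and $k/10-4\Lambda>u$.
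\end{proof}

\section{Counting around the digraph}\label{s:count}

In this section we prove Theorem \ref{t:1}. The lemmas above apply only to small sets, so we count the vertices of $D$ with a bounded number of searches, each starting where the previous one stops. We do this in two settings:
$$
\text{{\em rough:} }K=s\log k,\qquad\qquad\text{{\em exact:} }K=w\log^2k.
$$
In either setting put $\tau=K\log^3k$. Thus $\tau=o(h)$ in the rough setting, and $\tau=o(b)$ in both. A nonempty set $X$ is {\em admissible} if $|X|\le r$ and $|F^{4\Lambda}(X)|\le(4\Lambda+K)r$. By Lemma \ref{l:balls}(iii), a nonempty set of at most $r$ vertices is admissible whenever some typical vertex reaches all of it within $o(K)$ steps.

\begin{lemma}\label{l:restart}
Let $X$ be admissible. There are an integer $\Lambda\le t\le2\Lambda$, an admissible set $X'\subseteq F^t(X)$, and a set $P\subseteq F^t(X)$ such that\\
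(i) $|P|+|X'|\ge|X|+tc+E(\Lambda)/2-w$, and in the exact setting the term $-w$ may be omitted;\\
(ii) $F^{4\Lambda}(X')\cap P=\emptyset$;\\
(iii) every vertex of $P$ reaches some vertex of $X'$ within $t+\tau$ steps;\\
(iv) every vertex of $X$ reaches every vertex of $X'$ within $t+\tau$ steps.
\end{lemma}
\begin{proof}
Admissibility and Lemma \ref{l:balls}(ii) give $E(3\Lambda)=O(Kr)\le k^3$. The function $E$ is nondecreasing and integer-valued, and $\Lambda/b$ has order $\log^2k$. So there is $\Lambda\le p\le2\Lambda-b$ with $E(p+b)\le1.1E(p)$. Write $E=E(p)$.

By averaging, there is $p+200s<t_0\le p+b/4$ for which the hypotheses of Lemma \ref{l:robust} hold with $t=t_0$ and $\sigma=O(E/b)=o(r)$. Take $m=\lceil C_0(\sigma+r/s)\rceil$, and note that
$$m=o(E+w)\qquad\text{and}\qquad km/r=O(K\log^2k).$$
Let $X_0$ be a set of at most $r$ robust proper vertices that misses $O(m)$ vertices of $L_{t_0+1}$. By Lemma \ref{l:robust}(iii), $X_0$ is admissible. Since $|T_{t_0}|\le(t_0+O(K))r$, Lemma \ref{l:robust}(ii) shows that every vertex of $X$ reaches every vertex of $X_0$ within $t_0+O(K\log^2k)$ steps.

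Suppose first that we are in the rough setting, or that $E\ge w$. Take $t=t_0$, $P=T_t$ and $X'=X_0$. We have just checked (iv). Item (ii) holds because the vertices of $X_0$ are proper, and (iii) follows from Lemma \ref{l:basic}(b) with $\beta=O(m)$. By Lemma \ref{l:rate}(i),
$$|P|+|X'|\ge|X|+tc+0.8E-w/20-O(m),$$
which implies (i).

Now suppose that we are in the exact setting and $E<w$. Then $L_{p+2},\ldots,L_{p+b+1}$ is flat, and at most $w/10$ of these layers are larger than $c$. Let $u=\lfloor w\log k\rfloor$. By Lemma \ref{l:flat}(ii), $F^u(X_0)$ misses only $O(w)$ vertices of $L_{t_0+1}\cup\cdots\cup L_{t_0+u+1}$. Hence one of these layers, say $L_{t+1}$, is contained in $F^u(X_0)$ and has size at most $c$. Let $X'$ be its set of proper vertices, and let $P=T_{t+1}\setminus X'$.

As $u=o(K)$, the set $X'$ is admissible and (iv) holds. Item (i) follows from Lemma \ref{l:rate}(ii), and (ii) from Lemma \ref{l:flat}(iv). By the latter, every vertex of $P$ reaches $T_t$ within $u$ steps. By Lemma \ref{l:basic}(b) with $\beta=O(w)$, every vertex of $T_t$ reaches $X'$ within $t+O(K)$ steps. This proves (iii).
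\end{proof}

An {\em opening} is a triple $(Y,X,a)$ with the following properties. The set $X$ is admissible, $a$ is an integer with $2\tau\le a\le7\Lambda$, the set $Y$ is disjoint from $F^{4\Lambda}(X)$, and every $y\in Y$ satisfies at least one of these conditions:
\begin{itemize}
\item[(O1)] $y$ reaches every vertex of $X$ within $a$ steps;
\item[(O2)] $y$ reaches some vertex of $X$ within $a-\tau$ steps.
\end{itemize}
The {\em value} of the opening is $|Y|+|X|+(k-a)c$.

\begin{lemma}\label{l:chain}
(i) In the rough setting, if $(Y,X,a)$ is an opening of value $V$, then $n\ge V+E(\Lambda)/2-O(w)$, where $E$ refers to the layers of $X$.\\
(ii) In the exact setting, if $(Y_i,X,a-ih)$ is an opening of value $V_i$ for every $|i|\le M$, then $n\ge\sum_i\lambda_iV_i-1/4$.
\end{lemma}
\begin{proof}
Start with $X_1=X$. As long as $k-a-(t_1+\cdots+t_{j-1})\ge3\Lambda$, apply Lemma \ref{l:restart} to $X_j$ to obtain $t_j$, $P_j$ and $X_{j+1}$. The process stops at some $X_q$ with $2\le q=O(1)$, and then $u=k-a-(t_1+\cdots+t_{q-1})$ satisfies $\Lambda\le u<3\Lambda$. Let $P_q=F^u(X_q)$. For $j'\ge j$, every vertex of $P_{j'}$ is reached from $X_j$ within $k-a-(t_1+\cdots+t_{j-1})$ steps.

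We claim that $Y,P_1,\ldots,P_q$ are pairwise disjoint. Consecutive sets in this list are disjoint by construction. A vertex of $P_j$ has a walk of positive length at most $t_j+t_{j+1}+2\tau$ to every vertex of $X_{j+2}$. If it also belonged to some $P_{j'}$ with $j'\ge j+2$, we would get a closed walk of length at most $k-a+2\tau\le k$. A vertex $y\in Y$ has a walk of positive length at most $a$ to every vertex of $X_1$, or one of length at most $a+t_1$ to every vertex of $X_2$. If $y$ belonged to some $P_{j'}$ with $j'\ge2$, we would again get a closed walk of length at most $k$. This proves the claim.

Now sum Lemma \ref{l:restart}(i) over $j<q$. Item (i) follows by applying Lemma \ref{l:rate}(i) to $X_q$. For (ii), keep the same $P_1,\ldots,P_{q-1}$, and for the $i$th opening take $P_q=F^{u+ih}(X_q)$. The same argument gives $n\ge V_i+g(u+ih)$, where $g$ refers to $X_q$. Average these inequalities using Lemma \ref{l:rate}(iii).
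\end{proof}

We are ready for the approximate count. For a calm index $j$, let
$$Q_j=\{u\in T_j:\ d_{T_j}(u)\le w\}.$$

\begin{lemma}\label{l:rough}
Let $j$ be calm for some set. Then there is a set $X^*$, admissible in the rough setting, such that $|Q_j|+E^*(\Lambda)/2\le k\delta+O(w)$, where $E^*$ refers to the layers of $X^*$.
\end{lemma}
\begin{proof}
Let $t=j+h-1$. Apply Lemma \ref{l:robust} with $\sigma=w$ and $m=\lceil Cw\rceil$, where $C$ is a constant that is large compared with $C_0$ and the constants in Lemma \ref{l:flat}. Let $X^*$ be a set of at most $r$ robust proper vertices that misses $O(w)$ vertices of $L_{t+1}$. It is admissible. Let $Y$ consist of $Q_j$ and the proper vertices of $L_{j+1},\ldots,L_t$. We check that $(Y,X^*,h)$ is an opening. Clearly $F^{4\Lambda}(X^*)\cap Y=\emptyset$.

The out-neighborhood of a vertex $y\in Q_j$ misses at most $2w$ vertices of $L_{j+1}$. By Lemma \ref{l:flat}(ii), $F^{h-1}(y)$ misses at most $m$ vertices of $L_t$. By Lemma \ref{l:flat}(iii), the same is true for a proper $y\in L_i$ with $j<i\le j+h/2$. Since the vertices of $X^*$ are robust, all these $y$ satisfy (O1). A proper $y\in L_i$ with $i>j+h/2$ reaches $X^*$ within $0.6h$ steps, by Lemma \ref{l:basic}(b) with $N=hr/2+w$ and $\beta=O(w)$. So it satisfies (O2).

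By Lemma \ref{l:flat}(i), $|Y|+|X^*|\ge|Q_j|+h(r-\nu)-O(w)$. Hence the opening has value at least $|Q_j|+kc-O(w)$. The result follows from Lemma \ref{l:chain}(i) and $n\le kr=kc+k\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
We shall construct openings in the exact setting to which Lemma \ref{l:chain}(ii) applies, and thereby contradict $n\le kr$.

\medskip\noindent
{\bf The case $\delta=0$.} Here $c=r$. Put $a_i=6\Lambda-ih$, and for each vertex $v$ let
$$
\varepsilon^{\pm}(v)=\sum_i\lambda_i\big(|F^{\pm a_i}(v)|-1-a_ir\big).
$$
Counting pairs of vertices gives $\sum_v\varepsilon^+(v)=\sum_v\varepsilon^-(v)$. For every $v$ we have $\varepsilon^-(v)\le74r$ by Lemma \ref{l:balls}(i), and $\varepsilon^+(v)\ge-1/4$ by Lemma \ref{l:rate}(iii). If $v$ is not typical, then \eqref{e:grow} gives $\varepsilon^+(v)\ge(s-2)r>74r$. Typical vertices exist, so some typical $z$ has $\varepsilon^-(z)\ge-1/4$. The triples $(F^{-a_i}(z)\setminus\{z\},\{z\},a_i)$ are openings. By Lemma \ref{l:chain}(ii), $n\ge kr+1/2$, a contradiction.

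\medskip\noindent
{\bf The case $\delta\ge1$.} Observe first that for every calm $j$ there is a nonempty $H_j\subseteq L_j$ that sends no edge to $T_j\setminus H_j$. For $j=1$ take $H_1=L_1$, and for $j\ge2$ use \eqref{e:improper} and Lemma \ref{l:basic}(d). If $|L_{j+1}|=c$, then $D[H_j]$ has minimum out-degree at least $\delta$.

\smallskip\noindent
{\em Step 1: a long flat run.} By the definition of $\delta$, some set has a calm index $j$ with $|L_{j+1}|=c$. Lemma \ref{l:low}, applied to $D[H_j]$, gives $|Q_j|\ge k\delta-w$. So Lemma \ref{l:rough} provides an admissible set $X^*$ with $E^*(\Lambda)=O(w)$. From now on, all layers are those of $X^*$.

As $b=o(\Lambda)$, there are $p\ge4$ and $q=p+2b\le\Lambda-h$ with $\sum_{i=p-2}^{q+h}e_i\le w$. These layers form a flat run. Every $p\le j\le q$ is calm, and so $|L_{j+1}|\ge c$. Call such an index $j$ {\em tight} if $|L_{j+1}|=c$. All but at most $w$ of them are tight.

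\smallskip\noindent
{\em Step 2: many vertices send edges to the whole next layer.} For a tight $j$, let $Z_j$ be the set of vertices of $L_j$ that send edges to all of $L_{j+1}$. We claim that
\begin{equation}\label{e:Z}
|Z_j|\ge k/2.
\end{equation}
In $D[H_j]$, the vertices of $Z_j$ have out-degree $\delta$, and the others have out-degree at least $\delta+1$. For each vertex of $H_j\cap Z_j$, mark one of its out-neighbors in $H_j$. Then replace every marked vertex by two nonadjacent twins. The resulting digraph has girth larger than $k$, minimum out-degree at least $\delta+1$, and at most $|Z_j|$ additional vertices. Applying Lemma \ref{l:low} to it, we get $|Q_j|\ge k(\delta+1)-w-|Z_j|$. On the other hand, $|Q_j|\le k\delta+O(w)$ by Lemma \ref{l:rough}. Thus $|Z_j|\ge k-O(w)$, proving \eqref{e:Z}.

\smallskip\noindent
{\em Step 3: a set of more than $k\delta$ vertices.} Fix a tight $t$ with $p+3b/2\le t\le p+7b/4$. For $p\le j\le t$, let
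$$
W_j=L_j\cap F^{-(t-j)}(Z_t),\qquad T'_j=T_j\setminus W_j.
$$
Every vertex of $W_j$ reaches all of $L_{t+1}$ within $t-j+1$ steps. For $j<t$ we have
$$W_j\subseteq\partial T'_j\subseteq W_j\cup(L_{j+1}\setminus W_{j+1}),$$
and $Z_j\subseteq W_j$ if $j$ is tight. By Lemma \ref{l:balls}(ii), it follows that $|W_j|-|W_{j+1}|\ge-\nu-e_{j+1}$. These differences sum to at most $2r$, so only $O(r/w)=O(w)$ of them exceed $w$.

Call $j<t$ {\em good} if it is tight and $|W_j|\le|W_{j+1}|+w$. All but $O(w)$ of the indices $p\le j<t$ are good. For a good $j$ we have $|\partial T'_j|\le r+w$. By Lemma \ref{l:return}(ii), only $O(w)$ vertices of $W_j$ return to $T'_j$, while $|W_j|\ge k/2$. By Lemma \ref{l:basic}(d), some nonempty $H\subseteq W_j$ sends no edge to $T_j\setminus H$. Then $D[H]$ has minimum out-degree at least $\delta$, and $\delta\le\nu\le k/2$. So Lemma \ref{l:known}(ii) gives
\begin{equation}\label{e:W}
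|W_j|\ge k\delta+1.
\end{equation}
Also by Lemma \ref{l:return}(ii), every vertex of $T'_j$ reaches $Z_j$ within $k/4$ steps. Every vertex of $Z_j$ reaches all of $T_{t+1}\setminus T_j$ within $2b$ steps. By the girth, for a good $j$,
\begin{equation}\label{e:noback}
\text{no edge goes from }T_{t+1}\setminus T_j\text{ to }T'_j\cup Z_j.
\end{equation}

\smallskip\noindent
{\em Step 4: the openings.} Let $X$ be the set of proper vertices of $L_{t+1}$. By \eqref{e:Z}, they are all robust in the sense of Lemma \ref{l:robust}, with $\sigma=w$ and $m=\lceil2C_0w\rceil$. So $X$ is admissible. Suppose that $j$ and $j+h$ are both good and lie in $[p,p+b/2]$. Put
$$
a=t-j+1,\qquad Y=W_j\cup\big(T_{t+1}\setminus(T_j\cup X)\big).
$$
We claim that $(Y,X,a)$ is an opening. Note that $b\le a\le2b$, and that $F^{4\Lambda}(X)\cap Y=\emptyset$ by Lemma \ref{l:flat}(iv). The vertices of $W_j$ satisfy (O1).

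Next, let $y\in T_t\setminus T_j$. We show that $y$ has an out-neighbor $y'$ that either lies in $W_{j+1}$ or is a proper vertex of a layer $L_i$ with $j+2\le i\le t+1$. Suppose first that $y\notin T_{j+h}$. By \eqref{e:noback} for $j+h$, all $r$ out-neighbors of $y$ lie in $L_{j+h},\ldots,L_{t+1}$, and these layers contain only $o(r)$ improper vertices. Now suppose that $y\in T_{j+h}$. By \eqref{e:noback}, $y$ has at most $|W_j|-k/2$ out-neighbors in $T_j$. It has at most $c-|W_{j+1}|\le r-|W_j|+w$ out-neighbors in $L_{j+1}\setminus W_{j+1}$. So at least $k/2-w$ of its out-neighbors lie in $W_{j+1}\cup L_{j+2}\cup\cdots\cup L_{j+h+1}$, and only $O(w)$ of these are improper. Thus $y'$ exists in both cases.

If $y'\in W_{j+1}$, then $y$ satisfies (O1). If $y'\in L_i$ is proper and $j+2\le i\le t-h$, then $y'$ reaches $Z_t$ within $t-i+1$ steps, by Lemma \ref{l:flat}(iii) and \eqref{e:Z}. So $y$ reaches all of $X$ within $t-i+3\le a$ steps, which is (O1) again. If $i>t-h$, then either $y'\in X$, or $y'$ reaches $X$ within $2h$ steps by Lemma \ref{l:basic}(b). In this case $y$ satisfies (O2).

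Finally, let $y\in L_{t+1}\setminus X$. By Lemma \ref{l:flat}(iv), $y$ reaches some $y'\in T_t$ within $w\log k$ steps. By Lemma \ref{l:return}(ii) and \eqref{e:Z}, every vertex of $T_{t-1}$ reaches $Z_t$ within $k/4$ steps, and then reaches $y$ in one more step. So $F^3(y')$ avoids $T_{t-1}$. By Lemma \ref{l:basic}(b) with $N=2r$, the vertex $y'$ reaches $X$ within $3$ steps, and $y$ satisfies (O2). This proves the claim.

Each of $L_{j+1},\ldots,L_{t+1}$ has at least $c$ vertices. By \eqref{e:W}, the value of our opening is therefore at least
$$
(k\delta+1)+ac+(k-a)c=kr+1.
$$
Since $Mw=o(b)$, there is $j^*$ such that all the indices $j^*+ih$ with $-M\le i\le M+1$ are good and lie in $[p,p+b/2]$. Lemma \ref{l:chain}(ii) now gives $n\ge kr+3/4$, a contradiction.
\end{proof}

\section{Short monochromatic paths in tournaments}\label{s:tour}

\begin{proof}[Proof of Theorem \ref{t:2}]
Let $d=\lfloor(n-1)/(\ell+1)\rfloor$. For the upper bound, take the vertex set $\{0,\ldots,n-1\}$. Put a red edge from $u$ to $u-i \pmod n$ for $1\le i\le d$. Color all remaining pairs blue, and orient them from the smaller integer to the larger one. Let $v\equiv u+i\pmod n$ with $1\le i\le d$. A red path from $u$ to $v$ has more than $\ell$ edges, since $n-i>\ell d$. There is no blue path from $u$ to $v$, since every blue edge increases the integer by more than $d$. Hence $\hat f(\ell,n)\le n-d$.

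For the lower bound we follow the reduction in \cite{Yuster}. Given a $2$-edge colored tournament, form a digraph with an edge from $u$ to $v$ whenever $u$ has no monochromatic path of length at most $\ell$ to $v$. Suppose that all its out-degrees are at least $r=d+1$, and let $k=\ell+1$. Then $n\le kr$, and $r\le2n/k\le k^{3/2}/\log^{15}k$. By Theorem \ref{t:1}, this digraph has a cycle with at most $\ell+1$ vertices. By \cite{SSW}, some vertex of the cycle reaches all the others by monochromatic paths in the subtournament that they span. These paths have length at most $\ell$, which is impossible for the successor of that vertex on the cycle. So some out-degree is at most $d$, and $\hat f(\ell,n)\ge n-d$.
\end{proof}

\end{document}
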